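\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\kk}{\Bbbk}
\newcommand{\one}{\mathbf{1}}
\newcommand{\splx}{\triangle}
\newcommand{\rH}{\widetilde{H}}
\newcommand{\C}{\mathtt{C}}
\newcommand{\Sb}{\mathcal{S}_{\mathtt{C}}}
\newcommand{\hdim}{\dim_{\mathrm{h}}}
\newcommand{\vcdim}{\dim_{\mathrm{VC}}}
\DeclareMathOperator{\thr}{thr}
\DeclareMathOperator{\link}{link}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\aside}[1]{\begin{center}\itshape #1\end{center}}

\title{An Elementary Proof of the Homological Farkas Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

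\begin{document}
\maketitle

\begin{abstract}
Yang's Homological Farkas Lemma decides whether a linear subspace
$L\subseteq\R^n$ meets the positive cone by looking for holes in certain
polyhedral complexes $L\cap\Lambda(g)$. Its original proof rests on minimal
cocellular resolutions of monomial ideals. We prove it with two short arguments
about convex sets. If $L$ contains a positive vector, then sliding along that
vector retracts a convex set onto $L\cap\Lambda(g)$. If it does not, then a
vector of $L$ with the most negative coordinates picks out a $g$ for which
$L\cap\Lambda(g)$ is the entire boundary of a polytope. The proof determines
homotopy types, names the certificate, and removes one hypothesis. We also give
direct proofs of the other two headline results of Yang's paper: the comparison
of VC dimension with homological dimension, and the maximal principle for
threshold functions.
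\end{abstract}

\section{Introduction}

\subsection{Intuition}

Let $L\subseteq\R^n$ be a linear subspace. Each closed orthant, with sign vector
$g$, meets $L$ in a cone, and a cross-section of that cone is a polytope. Mark
the points of this polytope at which a coordinate that $g$ declares negative is
zero. Yang \cite{Yang} discovered that the shapes of the marked sets reveal
whether $L$ contains a vector with all coordinates positive.

\aside{Why should they?}

Suppose $p\in L$ is such a vector. Start anywhere in the cone and travel in the
direction $p$. Every coordinate grows, so the way out of the cone is through a
point where a negative coordinate has risen to zero. This pushes the whole
polytope onto its marked part, which therefore has no holes.

Now suppose there is no such vector, and go to an orthant in which $L$ attains
as many negative coordinates as it can. No further coordinate can turn negative
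while these stay negative. So every way out of the cone is marked, and the
marked set is a sphere.

\subsection{Two Planes in Three Dimensions}

Take $g=(+,-,-)$ in $\R^3$. The plane $x_0+x_1=x_2$ contains $p=(1,1,2)$. It
meets the orthant in the cone spanned by $(1,-1,0)$ and $(0,-1,-1)$. Only the
first ray is marked, and sliding carries the second ray onto it:
$(0,-1,-1)+\frac12p=\frac12(1,-1,0)$. The marked set is a single point.

The plane $x_0+x_1+x_2=0$ contains no positive vector, and $(2,-1,-1)$ has as
many negative coordinates as this plane allows. The cone is now spanned by
$(1,-1,0)$ and $(1,0,-1)$, and both rays are marked. The marked set consists of
two points, so it has a hole of dimension zero.

\subsection{Homological Farkas}

Write $P$ for the open positive cone, $\splx_g$ for the cross-section of the
closed orthant with sign vector $g$, and $\Lambda(g)$ for its marked part.
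Section~\ref{sec:notation} has the precise definitions.

\begin{thm}[Homological Farkas Lemma {\cite[Section 3.3]{Yang}}]\label{thm:yang}
Let $L\subseteq\R^n$ be a linear subspace of dimension at least $2$ that lies in
no coordinate hyperplane, and let $\kk$ be a field. Then $L$ meets $P$ if and
only if $\rH^\bullet(L\cap\Lambda(g);\kk)=0$ for every $g\ne\pm\one$ with
$L\cap\splx_g\ne\emptyset$.
\end{thm}

We prove the following sharper statement.

\begin{thm}\label{thm:main}
Let $L\subseteq\R^n$ be any linear subspace of dimension $l\ge2$.
\begin{enumerate}
\item[(a)] If $L$ meets $P$, then $L\cap\Lambda(g)$ is nonempty and contractible
for every $g\ne\pm\one$ with $L\cap\splx_g\ne\emptyset$.
\item[(b)] If $L$ misses $P$, then $L\cap\Lambda(g)$ is homeomorphic to the
sphere $S^{l-2}$ for some $g\ne\pm\one$.
\end{enumerate}
\end{thm}

Only two topological facts are needed: a retract of a nonempty convex set is
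contractible, and the boundary of a convex polytope is a sphere. We use no
commutative algebra, no exact sequence, and no linear programming duality.

\subsection{Dimension Theory and the Maximal Principle}

Two more results share the headline of \cite{Yang}. One says that the VC
dimension of a class of Boolean functions is at most its homological dimension,
with equality for Cohen--Macaulay classes, polynomial thresholds, and linear
functionals over $\mathbb F_2$. The other says that a threshold function which
is locally closest to a target $f$ must equal $f$, provided $f$ belongs to the
class. Both can also be proved without constructing a cellular resolution. We do
not revisit the earlier degree lower bounds \cite{MP,ABFR} that Yang recovers as
applications.

\medskip
The paper is laid out as follows. Section~\ref{sec:theory} contains the complete
proof of Theorems~\ref{thm:yang} and~\ref{thm:main}.
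Section~\ref{sec:classes}, which is logically independent of it, treats the
other two results. Section~\ref{sec:discussion} compares our arguments with
earlier ones, and Section~\ref{sec:future} raises two questions.

\section{Theory}\label{sec:theory}

\subsection{Background and Notation}\label{sec:notation}

Coordinates are indexed by $[n]=\{0,\dots,n-1\}$, and
$P=\{x\in\R^n: x_i>0\text{ for all }i\}$. A \textbf{sign vector} is a function
$g:[n]\to\{1,-1\}$. The constant ones are $\one$ and $-\one$. Put
\begin{align*}
\splx_g&=\Big\{x\in\R^n:\ g(i)x_i\ge0\text{ for all }i,\ \
          \sum\nolimits_i g(i)x_i=1\Big\},\\
\Lambda(g)&=\big\{x\in\splx_g:\ x_i=0\text{ for some $i$ with }g(i)=-1\big\}.
\end{align*}
Thus $\splx_g$ is a simplex on the unit sphere of the norm $\|\cdot\|_1$, and
$\Lambda(g)$ is the union of those of its facets whose coordinate hyperplanes
separate it from $P$. Yang draws these sets on the round sphere. Radial
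projection preserves signs and subspaces, so this makes no difference. As usual,
the empty space has nonzero reduced cohomology in degree $-1$.

The formal statement in \cite[Section 3.3]{Yang} is phrased in terms of a space
$\Xi(g)$, the intersection of $L$ with the facets $x_i=0$ of $\splx_g$ for which
$g(i)=+1$. The map $x\mapsto-x$ carries $\Xi(g)$ onto $L\cap\Lambda(-g)$ and
$L\cap\splx_g$ onto $L\cap\splx_{-g}$. So that statement is exactly
Theorem~\ref{thm:yang}.

\subsection{Sliding Along a Positive Vector}

\begin{lemma}\label{lem:slide}
If $p\in L\cap P$ and $g\ne\pm\one$, then $L\cap\Lambda(g)$ is a retract of
$L\cap\splx_g$.
\end{lemma}

\begin{proof}
The set $N=g^{-1}(-1)$ is neither empty nor all of $[n]$. For
$x\in L\cap\splx_g$ define
\[
t(x)=\min_{i\in N}\frac{|x_i|}{p_i},\qquad w=x+t(x)\,p\in L .
\]
For $i\in N$ we have $w_i\le0$, with equality where the minimum is attained. For
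$j\notin N$ we have $w_j\ge t(x)p_j\ge0$. Moreover $w\ne0$: either $t(x)=0$ and
$w=x$, or $t(x)>0$ and $w_j>0$ for $j\notin N$. Hence $r(x)=w/\|w\|_1$ is a
continuous map from $L\cap\splx_g$ to $L\cap\Lambda(g)$. It fixes
$L\cap\Lambda(g)$ pointwise, because $t$ vanishes there.
\end{proof}

\subsection{The Most Negative Vector}

\begin{lemma}\label{lem:sphere}
Let $\dim L=l\ge2$, and choose $v\in L$ with as many negative coordinates as
possible. Set $g(i)=-1$ if $v_i<0$ and $g(i)=1$ otherwise. Then $L\cap\splx_g$
is a polytope of dimension $l-1$ whose boundary is $L\cap\Lambda(g)$.
\end{lemma}

\begin{proof}
Let $N=g^{-1}(-1)$. Since $L=-L\ne0$, this set is nonempty. Scale $v$ so that
$\|v\|_1=1$. Then $v$ lies in
\[
A=\Big\{x\in L:\sum\nolimits_i g(i)x_i=1\Big\},
\]
an affine space of dimension $l-1$ containing the polytope $Q=L\cap\splx_g$.

The set $O=\{x\in A: x_i<0\text{ for all }i\in N\}$ is open in $A$ and contains
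$v$. By the choice of $v$, no point of $O$ has a negative coordinate outside
$N$. So $O\subseteq Q$, and therefore $O=Q\setminus\Lambda(g)$. Thus $Q$ has
dimension $l-1$, and its points outside $\Lambda(g)$ are interior points.

If instead $x\in Q$ has $x_i=0$ for some $i\in N$, then for every
$\varepsilon>0$ the point $x+\varepsilon(x-v)\in A$ has $i$th coordinate
$-\varepsilon v_i>0$. That point is outside $Q$, so $x$ is a boundary point.
\end{proof}

\subsection{Homological Farkas}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) By Lemma~\ref{lem:slide}, $L\cap\Lambda(g)$ is a retract of the nonempty
convex set $L\cap\splx_g$, so it is nonempty and contractible.

(b) Take $v$ and $g$ from Lemma~\ref{lem:sphere}. We have $g\ne\one$ because $v$
has a negative coordinate, and $g\ne-\one$ because $-v\notin P$. The boundary of
a polytope of dimension $l-1$ is homeomorphic to $S^{l-2}$.
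\end{proof}

A contractible space has no reduced cohomology, whereas
$\rH^{l-2}(S^{l-2};\kk)=\kk$. Theorem~\ref{thm:yang} follows, and it holds with
integer coefficients as well. Since $S^{l-2}$ is nonempty, we also obtain the
form announced in \cite[Section 1.7]{Yang}.

\begin{cor}
For a linear subspace $L$ of dimension at least $2$, exactly one of the
following holds: $L$ meets $P$, or some $L\cap\Lambda(g)$ with $g\ne\pm\one$ is
nonempty and has nonzero reduced cohomology.
\end{cor}

The assumption on the dimension is needed here. For the line spanned by $(1,-1)$
in $\R^2$, neither alternative holds.

\section{Function Classes}\label{sec:classes}

A \textbf{class} $\C$ is a nonempty set of functions $[n]\to\{1,-1\}$. It
\textbf{shatters} $U\subseteq[n]$ if every function $U\to\{1,-1\}$ extends to a
member of $\C$, and $\vcdim\C$ is the largest size of such a set. Let $S$ be the
polynomial ring over $\kk$ in variables $y_{u,b}$, for $u\in[n]$ and $b=\pm1$.
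The \textbf{canonical ideal} of $\C$ is
\[
I=\langle m_f: f\in\C\rangle,\qquad m_f=\prod_{u\in[n]}y_{u,-f(u)},
\]
and the \textbf{homological dimension} $\hdim\C$ is its projective dimension.
For a subspace $L\subseteq\R^n$ lying in no coordinate hyperplane, $\thr L$
denotes the class of sign vectors of points of $L$ with no zero coordinate.
Polynomial thresholds arise when $L$ is the space of polynomials of degree at
most $k$, viewed as functions on $\{1,-1\}^d$.

\subsection{Dimension Theory}

\begin{thm}[{\cite[Section 3.1]{Yang}}]\label{thm:vc}
Every class satisfies $\vcdim\C\le\hdim\C$.
\end{thm}

\begin{proof}
Let $U$ be shattered, with $|U|=s\ge1$. Let $J$ be the ideal generated by the
$2s$ variables $y_{u,b}$ with $u\in U$. The Koszul complex $K$ on these
variables, with $\partial e_{u,b}=y_{u,b}$, is a free resolution of $S/J$. So
$\Tor_s(I,S/J)=H_s(IK)$. Consider
\[
z=\prod_{u\notin U}y_{u,1}\,y_{u,-1}\ \cdot\
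  \bigwedge_{u\in U}\big(y_{u,1}\,e_{u,-1}-y_{u,-1}\,e_{u,1}\big)\ \in K_s .
\]
Each wedge factor is a cycle, hence so is $z$. Since $U$ is shattered, each
coefficient of $z$ is divisible by some $m_f$ with $f\in\C$, so $z\in IK_s$.
Now $I\subseteq J^s$, so every boundary in $IK$ has its coefficients in
$J^{s+1}$. The nonzero coefficients of $z$ are not in $J^{s+1}$. Therefore
$\Tor_s(I,S/J)\ne0$, and $I$ has no free resolution of length less than $s$.
\end{proof}

\subsection{Cases of Equality}

The \textbf{canonical suboplex} $\Sb$ is the simplicial complex whose facets are
the graphs of the members of $\C$. Its faces are the partial functions that
extend to members of $\C$, and $I$ is the Alexander dual of its
Stanley--Reisner ideal. We use four textbook results.
\begin{itemize}
\item \emph{Hochster's formula} \cite[Corollary 1.40]{MS} shows that $\hdim\C$
is the largest $i$ such that $\rH_{i-1}(\link\sigma;\kk)\ne0$ for some face
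$\sigma$ of $\Sb$.
\item \emph{Reisner's criterion} \cite[Theorem 5.53]{MS}: if the
Stanley--Reisner ring of $\Sb$ is Cohen--Macaulay, then
$\rH_{i-1}(\link\sigma;\kk)=0$ unless $i=n-|\sigma|$.
\item \emph{The nerve theorem} \cite[Corollary 4G.3]{Hatcher}: the nerve of a
finite family of open convex sets is homotopy equivalent to their union.
\item \emph{Taylor's resolution} \cite[Chapter 4]{MS} shows that every
multidegree of a basis element in the minimal free resolution of a monomial
ideal is a least common multiple of generators.
\end{itemize}

\begin{prop}[{\cite[Sections 3.1 and 3.2]{Yang}}]\label{prop:equal}
We have $\vcdim\C=\hdim\C$ in each of these cases:
\begin{enumerate}
\item[(i)] the Stanley--Reisner ring of $\Sb$ is Cohen--Macaulay;
\item[(ii)] $\C=\thr L$, in which case both equal $\dim L$;
\item[(iii)] $\C$ consists of the linear functionals on $\mathbb F_2^d$, with
values written as signs, in which case both equal $d$.
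\end{enumerate}
\end{prop}

\begin{proof}
By Theorem~\ref{thm:vc}, it is enough to bound $\hdim\C$ by the size of a
shattered set.

(i) Let $i=\hdim\C$, and choose $\sigma$ with $\rH_{i-1}(\link\sigma;\kk)\ne0$.
By Reisner's criterion, $U=[n]\setminus\dom\sigma$ has size $i$. So the link
contains a nonzero cycle whose simplices are functions $h:U\to\{1,-1\}$. If $h$
occurs in the cycle and $u\in U$, then $h$ with its value at $u$ flipped occurs
too, since no other simplex can cancel the face obtained by deleting $u$. Hence
every function on $U$ occurs, and $U$ is shattered.

(ii) Let $l=\dim L$. A small perturbation removes the zero coordinates of any
point of $L$. So a partial function $\sigma$ is a face of $\Sb$ exactly when
$O_\sigma=\{x\in L:\sigma(u)x_u>0\text{ for all }u\in\dom\sigma\}$ is nonempty.
In particular, any $l$ coordinates forming a basis of $L^*$ are shattered. It
also follows that $\link\sigma$ is the nerve of the open convex sets
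$\{x\in O_\sigma: bx_u>0\}$, for $u\notin\dom\sigma$ and $b=\pm1$. Their union
is open in $L\cong\R^l$, so it has no homology in degrees $l$ and above
\cite[Proposition 3.29]{Hatcher}. Thus $\hdim\C\le l$.

(iii) A basis of $\mathbb F_2^d$ is shattered. In a minimal resolution, the
multidegree of each basis element in step $j\ge1$ is a proper multiple of one in
step $j-1$. So a minimal resolution of length $i$ yields a strictly increasing
chain of $i+1$ least common multiples. Now $\lcm(m_f:f\in F)$ omits $y_{u,b}$
exactly when every $f\in F$ takes the value $b$ at $u$. Along the chain, the
sets on which the members of $F$ agree therefore strictly shrink. These sets are
subspaces of $\mathbb F_2^d$, so $i\le d$.
\end{proof}

\subsection{The Maximal Principle for Threshold Functions}

Assume that the coordinate functionals are nonzero and pairwise nonproportional
on $L$. This holds for polynomial thresholds with degree bound $k\ge1$, because
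two evaluation functionals agree on the constant $1$ and differ on some
variable. Fix a sign vector $f$. Call $g\in\thr L$ a \textbf{local maximum} if
$g(u)=f(u)$ whenever flipping $g$ at $u$ alone produces a member of $\thr L$.

\begin{thm}[{\cite[Section 3.4]{Yang}}]\label{thm:max}
A function $g\in\thr L$ is a local maximum if and only if the set on which it
agrees with $f$ is maximal under inclusion among members of $\thr L$. In
particular, a local maximum $g\ne f$ certifies that $f\notin\thr L$.
\end{thm}

\begin{proof}
If $g$ is not a local maximum, a single flip enlarges its set of agreement.
Conversely, suppose $h\in\thr L$ has a strictly larger set of agreement. Choose
$x\in L$ with sign vector $g$. Then choose $x'\in L$ with sign vector $h$
outside the finitely many proper subspaces
$\R x+\{w\in L:w_u=w_{u'}=0\}$, $u\ne u'$. No point of the segment from $x$ to
$x'$ has two zero coordinates, so the first sign change along it flips $g$ at a
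single input $u$. There $g(u)\ne h(u)$, which forces $g(u)\ne f(u)$. Hence $g$
is not a local maximum.
\end{proof}

Maximality of the set of agreement says that $\lcm(m_f,m_g)$ is a minimal
generator of $\langle\lcm(m_f,m_h):h\in\thr L\rangle$. Equivalently, the Betti
numbers of this ideal in that multidegree are $1,0,0,\dots$, which is Yang's
formulation. The assumption on the coordinates is not stated in \cite{Yang}, but
it is needed. If $L$ is spanned by $(1,1)$, then $g=\one$ is vacuously a local
maximum for $f=-\one\in\thr L$.

\section{Discussion}\label{sec:discussion}

\subsection{The Original Proof}

The only earlier proof of Theorem~\ref{thm:yang} that we know is Yang's. It
builds a minimal cocellular resolution for $\thr L$ and relabels it to resolve a
second ideal, which is principal exactly when $\one\in\thr L$. It then expresses
the Betti numbers of that ideal through relative cohomology and converts these
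by a long exact sequence. A separate analysis of the top Betti number is needed
to exclude one sign vector. Lemmas~\ref{lem:slide} and~\ref{lem:sphere} replace
all of these steps.

Both lemmas owe something to \cite{Yang}. Yang explains one direction informally
through an observer in $\splx_\one$ to whom $\Lambda(g)$ looks convex, and our
retraction follows that observer's lines of sight. In proving the maximal
principle, Yang also notes that the relevant part of the boundary of a local
maximum is its whole boundary. Our contribution is to find such a cell by
counting negative coordinates, and to recognize that it is already the Farkas
certificate.

\subsection{Visibility and Shellings}

It is classical that the facets of a polytope visible from a generic exterior
point form a ball; see Bruggesser and Mani \cite{BM}, Kleinschmidt and Pachner
\cite{KP}, and, for shellings of topes, \cite[Section 4.3]{OM}.
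Lemma~\ref{lem:slide} belongs to this circle of ideas. The explicit retraction
needs no shelling and no general position, and it applies unchanged when $L$
touches only the boundary of the orthant.

\subsection{Function Classes}

Yang proves Theorem~\ref{thm:vc} twice: by restricting resolutions to reach the
cellular resolution on a cube, and by combining Hochster's formula with the
duality between regularity and projective dimension. Chen, Eur, Yang and Zhang
\cite{CEYZ} build on that theorem. Our cycle $z$ is the fundamental class of the
sphere in Yang's second proof, written in the Koszul complex as in the standard
proof of Hochster's formula. A count of degrees then suffices.

In Proposition~\ref{prop:equal}, part (i) uses Yang's observation that only a
complete suboplex has top homology, but skips his cubical resolution. Part (ii)
is the usual argument for nerves of convex sets; compare Wegner \cite{Wegner}.
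Part (iii) is the usual bound by chains of least common multiples; see
\cite{GPW}, and \cite{CEYZ} for a related bound for intersection-closed classes.
The walk in Theorem~\ref{thm:max} is the standard proof that graph distance
between chambers counts separating hyperplanes \cite[Section 4.2]{OM}. For its
history in threshold logic, going back to Zuev, see Anthony \cite{Anthony}.

\section{Future Work}\label{sec:future}

\paragraph{Where are the holes of intermediate dimension?}
Lemma~\ref{lem:sphere} always produces a hole of dimension $l-2$. For affine
arrangements, Yang uses the minimality of a resolution to study holes of lower
dimension too \cite[Section 3.5]{Yang}. We have not treated these. Is there an
equally direct rule for choosing their sign vectors?

\paragraph{What replaces sliding in an oriented matroid?}
Choosing the most negative vector is a combinatorial step, but the retraction in
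Lemma~\ref{lem:slide} uses the linear structure of $L$. It would be pleasant to
have a substitute of similar length that uses only the covector axioms.

\end{document}
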